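\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tc}{\mathcal{T}}

\begin{document}
\title[The torus theorem and injective handlebodies]{A short proof of the torus theorem for 3-manifolds built from injective handlebodies.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Coffey and Rubinstein: in a closed orientable 3-manifold glued from three handlebodies subject to the disk-condition, every $\pi_1$-injective torus is homotopic into a Seifert fibered submanifold with essential boundary. The annulus theorem, the JSJ decomposition and the Seifert fiber space theorem are not used. The main point is that a singular annulus can be pushed off the curves common to the three handlebodies.
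\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the class of 3-manifolds introduced by J. Coffey and H. Rubinstein in \cite{CR}. Such a manifold is a union of three handlebodies which meet along a set of triple curves. The disk-condition requires every meridian disk to cross these curves sufficiently often.

Section \ref{sec:defs} gives the definitions and states the results that are quoted. Beyond textbook 3-manifold topology there are three: the intersection property of least area tori, Stallings' fibration theorem and Nielsen's theorem on periodic mapping classes. In section \ref{sec:disk} one Euler characteristic count shows that disks, annuli and embedded spheres can be moved off the triple curves.

Section \ref{sec:seifert} contains the proof of the main theorem of \cite{CR}:

\begin{theorem}\label{thm:torus}
Suppose that the closed orientable 3-manifold $M$ meets the disk-condition. Then every $\pi_1$-injective map $f$ from the torus $T$ to $M$ is homotopic to a map $g$ whose image lies in a Seifert fibered submanifold $\Sigma\subseteq M$ with essential boundary.
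\end{theorem}

Either $\Sigma=M$ or $\Sigma$ has a boundary torus, which gives:

\begin{corollary}
Under the same hypotheses, if such a map $f$ exists then $M$ is Seifert fibered or contains an embedded $\pi_1$-injective torus.
\end{corollary}

The submanifold $\Sigma$ is a neighbourhood of a least area torus, with its boundary compressed. Its fundamental group contains an element $h$ that shares a power with each of its conjugates. If $\Sigma$ has boundary, an induction on a Betti number turns $h$ into a Seifert fibration. If $\Sigma=M$, we need an embedded torus to cut along, and in the main case it is spanned by $h$ and a triple curve. This torus can be pushed off the triple curves. But if two of its sheets crossed, the triple curve running along one would have to pierce the other.

Theorem \ref{thm:torus} holds for all closed orientable irreducible 3-manifolds. That follows from geometrization, or from the characteristic submanifold theory of W. Jaco, P. Shalen and K. Johannson \cite{JS,Jo}, together with P. Scott's torus theorem \cite{Sc1} and the Seifert fiber space theorem. The last rests on work of Scott \cite{Sc2}, G. Mess, P. Tukia \cite{Tu}, D. Gabai \cite{Ga}, and A. Casson and D. Jungreis \cite{CJ}; see \cite{Pr}. The proof in \cite{CR} works inside the handlebodies instead. It constructs $I$-bundle, tree, annulus and disk regions, proves an annulus theorem using subgroup separability and least area surfaces, and then trims the regions until they match. None of these constructions is needed here, and no lemma of \cite{CR} is assumed. They do give a description of the characteristic variety in each handlebody, which goes beyond theorem \ref{thm:torus} and which we do not recover.

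Several of our steps adapt known arguments. Lemma \ref{lem:loop} is a familiar form of the loop theorem, proved in the manner of B. Maskit's planarity theorem \cite{Ma}. The disk and sphere cases of lemma \ref{lem:push}, and corollary \ref{cor:irred}, are due to Coffey and Rubinstein; the nonpositive curvature behind them is developed in \cite{Co}. The analysis of least area planes in section \ref{sub:area} follows Casson's proof \cite{Ca} of Scott's theorem. Section \ref{sub:fiber} follows F. Waldhausen's treatment of groups with centre \cite{Wa} (see also \cite{GH,JS}), but needs no hierarchy. Commensurable cyclic subgroups of 3-manifold groups were studied by P. Kropholler \cite{Kr}. The step contributed here is lemma \ref{lem:closed}, which takes the place of the non-Haken Seifert fiber space theorem. In effect it says that a triple curve supplies a simple axis, in the sense of \cite{Ni,Tu}.

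\section{Definitions and preliminaries}\label{sec:defs}

All 3-manifolds are connected and orientable, and we pass freely between the PL and smooth categories. A surface in a 3-manifold is \textbf{incompressible} if it is compact, connected, orientable, properly embedded, $\pi_1$-injective and not a sphere. A compact submanifold of a closed manifold $M$ has \textbf{essential boundary} if each of its boundary components is incompressible in $M$. The boundary may be empty.

\subsection{The disk-condition}

A \textbf{meridian disk} of a handlebody $H$ is a properly embedded disk whose boundary is essential in $\partial H$.

\begin{defn}
Let the closed manifold $M$ be the union of embedded handlebodies $H_1,H_2,H_3$ with disjoint interiors. Suppose that the three intersections $H_i\cap H_j$ are surfaces, possibly disconnected, with common boundary $\tc=H_1\cap H_2\cap H_3\neq\emptyset$. Their components are the \textbf{faces}, and the components of $\tc$ are the \textbf{triple curves}. Then $M$ meets the \textbf{disk-condition} if:
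\begin{enumerate}
\item the triple curves are essential in each $\partial H_i$,
\item each face is $\pi_1$-injective in the two handlebodies containing it,
\item every meridian disk of $H_i$ meets $\tc$ at least $n_i$ times, where
\[
\frac1{n_1}+\frac1{n_2}+\frac1{n_3}\le\frac12 .
\]
\end{enumerate}
\end{defn}

Write $X=\bigcup\partial H_i$. By (1) no face is a disk, so by (2) every triple curve is nontrivial in every $\pi_1(H_i)$. The manifold $M-\tc$ is glued from the $H_i-\tc$ along $\pi_1$-injective surfaces. Hence each $\pi_1(H_i)$ injects into $\pi_1(M-\tc)$, by van Kampen's theorem, and $M-\tc$ is irreducible, by the usual innermost disk argument.

\subsection{Quoted results}

We use Dehn's lemma, the loop theorem and the following standard facts about a compact irreducible 3-manifold $N$; see \cite{He}. If $\pi_1(N)$ is infinite, then it is torsion free and $N$ is aspherical. Cutting $N$ along disjoint incompressible surfaces gives irreducible, $\pi_1$-injective pieces. If $H^1(N;\R)\ne0$, then $N$ contains a non-separating incompressible surface. If $\partial N\ne\emptyset$ and $N$ is not a ball, then it contains such a surface with non-empty boundary.

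\begin{theorem}[Freedman, Hass and Scott {\cite[\S\S5--6]{FHS}}]\label{thm:fhs}
Let $M$ be a closed irreducible Riemannian 3-manifold with universal cover $\widetilde M$. Every $\pi_1$-injective map $T\to M$ is homotopic to a least area immersion. Each lift $\R^2\to\widetilde M$ of this immersion is an embedding, and the images of two lifts coincide, are disjoint, or meet transversely in a single line.
\end{theorem}

The existence statement is due to R. Schoen and S.-T. Yau \cite{SY}. The last statement is known as the 1-line-intersection property \cite{HS,Sc2}. It comes from exchanging disks and annuli between two area minimizing surfaces, and says nothing about triple points.

\begin{theorem}[Stallings \cite{St}]\label{thm:stallings}
Let $N$ be a compact irreducible 3-manifold. Every surjection $\pi_1(N)\to\Z$ with finitely generated kernel is induced by a fibration of $N$ over the circle, whose fiber is a compact connected surface.
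\end{theorem}

\begin{theorem}[Nielsen \cite{Ni}; see also {\cite[Theorem 7.1]{FM}}]\label{thm:nielsen}
Let $\phi$ be an orientation preserving homeomorphism of a compact connected orientable surface $F$. If $\phi$ has finite order as an outer automorphism of $\pi_1(F)$, then it is isotopic to a periodic homeomorphism. The isotopy need not fix $\partial F$ pointwise.
\end{theorem}

\section{Consequences of the disk-condition}\label{sec:disk}

In this section $M$ meets the disk-condition. First we extend the condition to singular disks.

\begin{lemma}\label{lem:loop}
A loop in $\partial H_i$ which is essential in $\partial H_i$ and null-homotopic in $H_i$ crosses $\tc$ at least $n_i$ times.
\end{lemma}

\begin{proof}
Let $m$ be the least number of crossings of such a loop. Give $\partial H_i$ a flat or hyperbolic metric. Among the homotopy classes of such loops that attain $m$, take one whose closed geodesic $c$ is shortest. Geodesics intersect minimally. So, after isotoping the triple curves close to geodesics, we may assume that they cross $c$ exactly $m$ times and avoid its self-crossings. Define the size of a path to be the pair (number of crossings with $\tc$, length), ordered lexicographically.

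The boundary of the universal cover of $H_i$ is a planar surface. In it the lifts of $c$ are closed, and no essential loop is smaller than $c$. Each lift is simple, since a proper subloop would be essential and smaller. If two lifts cross, then by planarity they cross at two points. Take from each lift the smaller of its two arcs between these points. Being distinct geodesic arcs, they form an essential loop. Its size is at most that of $c$, and rounding a corner makes it smaller, which is impossible. So $c$ is simple. By Dehn's lemma it bounds a meridian disk, and thus $m\ge n_i$.
\end{proof}

\begin{lemma}\label{lem:push}
Let $F$ be a disk or an annulus. Every map $f:F\to M$ with $f(\partial F)\cap X=\emptyset$ is homotopic, relative to $\partial F$, to a map that misses $\tc$. Every embedding $f:F\to M$ of a sphere $F$ is isotopic to one that misses $\tc$.
\end{lemma}

\begin{proof}
Choose $f$ in its homotopy or isotopy class, transverse to $\tc$ and to the faces, so that the number $v$ of points of $f^{-1}(\tc)$ is least. Suppose that $v>0$. Discard the circle components of $f^{-1}(X)$, leaving a trivalent graph $\Gamma$ with $v$ vertices. Cap off $F$ with at most two disks to form a sphere, and consider the regions $R$ into which $\Gamma$ cuts this sphere.

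At each vertex there is one corner mapped into each $H_i$. Give that corner weight $1/n_i$, and let $w(R)>0$ be the total weight of the corners of $R$. As $\chi(\Gamma)=-v/2$,
\[
\sum_R\bigl(\chi(R)-w(R)\bigr)=2+\frac v2-v\sum_i\frac1{n_i}\ \ge\ 2 .
\]
Every term on the left is less than $1$, so at least three terms are positive. Hence some region $R$ is a disk, has $w(R)<1$, and contains neither cap.

A collar of the boundary of $R$ is mapped into a single handlebody $H_i$. So the boundary of $R$ is mapped to a loop $\gamma$ in $\partial H_i$ that crosses $\tc$ at least once and fewer than $n_i$ times. Pushed into $H_i$, this loop is null-homotopic in $M-\tc$, and therefore in $H_i$. By lemma \ref{lem:loop}, $\gamma$ lifts to a closed loop in the universal cover of $\partial H_i$. There $\tc$ lifts to disjoint separating lines, so the loop crosses some line twice in succession. Thus $\Gamma$ has an edge $e$ such that $f|e$ is homotopic in its face $S$, with ends fixed, into $\partial S$.

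Add an outer collar to $S$ to get a surface $S^+$, with a product neighbourhood $S^+\times[-1,1]$ meeting $\tc$ in $\partial S\times 0$. Near $e$ we may take $f$ to be the product of a path in $S^+$, slightly extending $f|e$, with the identity of $[-1,1]$. Homotope this path into $S^+-S$, and taper off the homotopy in the levels above and below. This reduces $v$ by two. If $f$ is an embedding, $f(e)$ cuts a disk off $S$. An isotopy of $S^+$ pushing that disk into the collar, tapered in the same way, reduces $v$ by at least two. Either way the choice of $f$ is contradicted.
\end{proof}

\begin{corollary}\label{cor:irred}
$M$ is irreducible and each $\pi_1(H_i)$ injects into $\pi_1(M)$. In particular $\pi_1(M)$ is infinite and torsion free, and $M$ is aspherical.
\end{corollary}

\begin{proof}
The first sentence holds for $M-\tc$, so it holds for $M$ by the sphere and disk cases of lemma \ref{lem:push}. The groups $\pi_1(H_i)$ are free and nontrivial.
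\end{proof}

\begin{corollary}\label{cor:genus}
If every $H_i$ is a solid torus, then $M$ is Seifert fibered. Otherwise $\pi_1(M)$ has no subgroup isomorphic to $\Z^3$.
\end{corollary}

\begin{proof}
In the first case the faces are annuli. Fiber them by circles parallel to $\tc$. These circles are not meridians, so the fibration of each $\partial H_i$ extends to a Seifert fibration of $H_i$.

In the second case $\pi_1(M)$ contains a non-abelian free group, so it is not virtually abelian. A cover of $M$ with fundamental group $\Z^3$ would be aspherical, and so would have nonzero third homology. It would then be compact, giving $\Z^3$ finite index.
\end{proof}

\section{Seifert fibered submanifolds}\label{sec:seifert}

We first show how to recognise a Seifert fibered manifold with boundary from its fundamental group. We then construct $\Sigma$, and finally deal with the case $\Sigma=M$.

\subsection{Fiber classes}\label{sub:fiber}

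For elements $a,b$ of infinite order in a group, write $a\sim b$ if $a^p=b^q$ for some nonzero integers $p,q$. This is an equivalence relation.

\begin{defn}
An element $h$ of infinite order in a group $G$ is a \textbf{fiber class} of $G$ if $xhx^{-1}\sim h$ for all $x\in G$. Once $h$ is chosen, an element $a$ is \textbf{vertical} if $a\sim h$.
\end{defn}

Being vertical is invariant under conjugation, so when $G$ is a fundamental group we can speak of vertical loops. An incompressible annulus or torus is \textbf{vertical} if it contains a vertical loop. A vertical element is a fiber class of every subgroup that contains it. A non-abelian free group or a closed hyperbolic surface group has no fiber class, since the whole group would preserve its axis in a Cayley tree or in the hyperbolic plane.

\begin{lemma}\label{lem:tree}
Let $N$ be a compact 3-manifold and $h$ a fiber class of $\pi_1(N)$. Let $S\subset N$ be a non-separating incompressible surface, and let $\theta:\pi_1(N)\to\Z$ be intersection number with $S$. Then either $S$ is a vertical annulus or torus, or $\ker\theta=\pi_1(S)$ and $\theta(h)\neq0$.
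\end{lemma}

\begin{proof}
The group $\pi_1(N)$ acts on the tree dual to the preimage of $S$ in the universal cover. The action is transitive on vertices and on edges, and preserves the edge directions given by a transverse orientation of $S$.

If $h$ fixes a vertex, then every vertex is fixed by a conjugate of $h$, and hence by a nontrivial power of $h$. The same then holds for every edge. So $\pi_1(S)$ contains a vertical element, which is a fiber class of it, and $S$ must be an annulus or a torus.

Otherwise $h$ translates along an axis. All its conjugates have the same axis, which is therefore invariant and is the whole tree. Each vertex has an incoming and an outgoing edge, so each $x\in\pi_1(N)$ acts on this line as translation by $\theta(x)$. This gives the second alternative.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $N$ be a compact irreducible 3-manifold with $\partial N\ne\emptyset$, and let $h$ be a fiber class of $\pi_1(N)$. Then $N$ has a Seifert fibration whose fibers are vertical.
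\end{lemma}

\begin{proof}
We use induction on the dimension $r(N)$ of the space of homomorphisms $\pi_1(N)\to\R$ that vanish on vertical elements. Choose a non-separating incompressible surface $S$ with non-empty boundary, and apply lemma \ref{lem:tree}.

\emph{Case 1: $\ker\theta=\pi_1(S)$ and $\theta(h)\ne0$.} Applying $\theta$ to a relation $xh^px^{-1}=h^q$ gives $p=q$. As $\pi_1(N)$ is finitely generated, we may replace $h$ by a power that is central. By theorem \ref{thm:stallings}, $\theta$ is induced by a fibration with some fiber $F$ and monodromy $\phi$. The outer automorphism induced by $\phi^{\theta(h)}$ is that of conjugation by $h$, which is trivial. So by theorem \ref{thm:nielsen} we may take $\phi$ periodic. The orbits of its suspension flow form a Seifert fibration, whose regular fiber $z$ is central and has $\theta(z)\ne0$.

The element $z^{\theta(h)}h^{-\theta(z)}$ is central in $\pi_1(N)$ and lies in the free group $\pi_1(F)$. If it is trivial, the fibers are vertical. If not, $F$ is an annulus and $\phi$ acts trivially on $\pi_1(F)$. Then $N=T\times I$, which can be fibered in the direction of $h$.

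\emph{Case 2: $S$ is a vertical annulus.} Cut $N$ along $S$ to get $N'$. It is connected, irreducible and $\pi_1$-injective, and the core of $S$ gives a fiber class of $\pi_1(N')$. A homomorphism $\pi_1(N')\to\R$ that vanishes on vertical elements vanishes on both copies of $\pi_1(S)$, so it extends to $\pi_1(N)$. Any multiple of $\theta$ can be added to the extension. Thus $r(N')<r(N)$, and by induction $N'$ has a Seifert fibration with vertical fibers.

We can arrange that both copies of $S$ are unions of fibers. If $N'$ is a solid torus, they are parallel annuli whose cores are not meridians, and we refiber $N'$ with that slope. Otherwise the tori of $\partial N'$ are $\pi_1$-injective, since $N'$ is irreducible. Each then has only one vertical slope, and an isotopy suffices. Any two circle fibrations of an annulus are isotopic, so the fibration can be matched across $S$.
\end{proof}

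\subsection{Least area tori}\label{sub:area}

Let $M$ be closed and irreducible, let $G=\pi_1(M)$, and consider a least area $\pi_1$-injective map $T\to M$. Call the images of its lifts $\R^2\to\widetilde M$ \textbf{planes}. They form a single $G$-orbit, and a compact set meets only finitely many of them. The stabilizer $G_P$ of a plane $P$ acts freely and cocompactly on $P$. So it is a torus or Klein bottle group, and contains a conjugate of $\pi_1(T)$ with finite index.

Suppose that distinct planes $P$ and $Q$ meet. By theorem \ref{thm:fhs}, $P\cap Q$ is a line. Infinitely many $a\in G_P$ move some point of this line into a fixed compact fundamental domain in $P$, so two of the planes $aQ$ coincide. Hence $G_P\cap G_Q$ is nontrivial. It acts freely and properly on a line, so it is infinite cyclic. Let $h_{PQ}$ be a generator. We will use the following observation twice.
\begin{enumerate}
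\item[$(*)$] If $1\ne a\in G_P$ and $a\not\sim h_{PQ}$, then the two ends of any $a$-periodic path in $P$ lie on opposite sides of the line $P\cap Q$.
\end{enumerate}
Indeed, in a $G_P$-invariant flat metric on $P$, the path and the line stay within bounded distance of two straight lines that are not parallel.

\begin{lemma}\label{lem:enclose}
Let $M$ be a closed irreducible 3-manifold whose fundamental group contains no $\Z^3$. Then every $\pi_1$-injective map $f:T\to M$ is homotopic into a compact submanifold $\Sigma$ with essential boundary such that $\pi_1(\Sigma)$ has a fiber class.
\end{lemma}

\begin{proof}
Take $f$ of least area. We claim that $h_{PQ}\sim h_{PR}$ whenever a plane $P$ meets other planes $Q$ and $R$. If not, then $Q\neq R$, and by $(*)$ the lines $P\cap Q$ and $P\cap R$ meet. So $h_{QR}$ is defined. Any two of $h_{PQ},h_{PR},h_{QR}$ lie in the stabilizer of a plane, so they have nontrivial powers $a,b,c$ that commute pairwise. Now $\langle a,b\rangle\cong\Z^2$ and there is no $\Z^3$, so some nontrivial power of $c$ lies in $\langle a,b\rangle\subseteq G_P$. This element preserves $P$, $Q$ and $R$. It is therefore a power of both $h_{PQ}$ and $h_{PR}$, a contradiction.

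Let $P$ be a plane preserved by $f_*\pi_1(T)$, and let $W$ be the component of the union of all planes that contains $P$. The stabilizer $G_W$ of $W$ has a fiber class lying in $G_P$. This is clear if $W=P$. Otherwise the claim, applied along chains of planes, shows that all the $h_{QR}$ with $Q,R\subset W$ are equivalent. Conjugation by $G_W$ permutes them up to inversion, so any $h_{PQ}$ will do. After taking a power, the fiber class is represented by $f(\alpha)$ for a loop $\alpha$ in $T$.

Consider pairs $(\Sigma,g)$, where $g$ is homotopic to $f$, $\Sigma$ is a compact connected submanifold containing $g(T)$ in its interior, and $g(\alpha)$ is a fiber class of the image of $\pi_1(\Sigma)\to G$. One such pair is $f$ with a thin neighbourhood of $f(T)$. For distinct translates of $W$ are a definite distance apart, so the fundamental group of a thin neighbourhood maps into $G_W$.

Choose a pair that minimizes the sum of the squares of the genera of the components of $\partial\Sigma$. A sphere in $\partial\Sigma$ bounds a ball, which cannot contain $g(T)$ and so lies outside $\Sigma$. Add all these balls to $\Sigma$. If $\partial\Sigma$ is not now essential, the loop theorem gives a compressing disk $D$ with $D\cap\partial\Sigma=\partial D$.

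If $D$ lies outside $\Sigma$, add a neighbourhood of $D$ to $\Sigma$. This does not change the image of $\pi_1(\Sigma)$. If $D$ lies inside $\Sigma$, make $g$ transverse to it. The circles of $g^{-1}(D)$ bound disks in $T$, since $g$ is $\pi_1$-injective, and we can move $\alpha$ off these disks. Redefine $g$ on the outermost disks so that they map into $D$, and push them off $D$. The new map is homotopic to $g$ in $M$, because $\pi_2(M)=0$. Now cut $\Sigma$ along $D$ and keep the component containing the torus. The image of its fundamental group is a subgroup of the old image and still contains $g(\alpha)$.

In both cases we get a pair with a smaller sum, which is impossible. So $\Sigma$ has essential boundary. Hence $\pi_1(\Sigma)$ injects into $G$, and has a fiber class.
\end{proof}

\subsection{Torus theorem}

The annulus case of lemma \ref{lem:push} provides the surface that we need when $\Sigma=M$.

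\begin{lemma}\label{lem:closed}
Suppose that $M$ meets the disk-condition, that $H_1$ has genus at least two, and that $G=\pi_1(M)$ has a fiber class $h$. Then $M$ contains a vertical torus.
\end{lemma}

\begin{proof}
For $x\in G$ choose nonzero $p,q$ with $xh^px^{-1}=h^q$, and put $\mu(x)=\log|q/p|$. This defines a homomorphism $\mu:G\to\R$. If $\mu\ne0$, then $M$ contains a non-separating incompressible surface. A relation with $p\ne q$ shows that $h$ has intersection number zero with it, so it is a vertical torus by lemma \ref{lem:tree}. We may therefore assume that $\mu=0$.

Push a triple curve into the interior of $H_1$, and let $t\ne1$ be the class of the loop going twice round it. Since $\mu=0$, we can replace $h$ by a power that commutes with $t$. Since $\pi_1(H_1)$ has no fiber class, $t\not\sim h$. So $\langle t,h\rangle\cong\Z^2$. This subgroup is carried by a $\pi_1$-injective map $u:T\to M$ that sends an essential simple closed curve to our loop in $H_1$. Cutting $T$ along this curve and applying lemma \ref{lem:push}, we may assume that $u(T)$ misses $\tc$.

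Let $u'$ be a least area map homotopic to $u$. We claim that its planes are pairwise disjoint. If not, a plane $P$ preserved by $\langle t,h\rangle$ meets another plane $Q$. A conjugate of $h$ preserves $Q$, so $h_{PQ}\sim h$ and $t\not\sim h_{PQ}$. In particular the planes $t^kQ$ are distinct. Only finitely many of them meet any compact set, so the projection
\[
j:Q\to V=\widetilde M/\langle t\rangle
\]
is a proper map. By $(*)$, a generic $t$-periodic path in $P$ crosses $Q$ an odd number of times. So the loop in $V$ representing $t$ has odd intersection number with $j$.

On the other hand, this loop is homotopic in $V$ into the preimage of $\tc$. The homotopy from $u'$ to $u$ lifts to a homotopy of $j$, which is proper because it moves points a bounded distance. It ends at a map that misses the preimage of $\tc$. So the intersection number is zero, and this contradiction proves the claim.

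Thus $u'(T)=P/G_P$ is an embedded $\pi_1$-injective torus or Klein bottle carrying $h$. A boundary component of its regular neighbourhood is a vertical torus.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:torus}]
If every $H_i$ is a solid torus, take $\Sigma=M$, by corollary \ref{cor:genus}. Otherwise we may assume that $H_1$ has genus at least two. By corollaries \ref{cor:irred} and \ref{cor:genus}, lemma \ref{lem:enclose} applies. It gives a map $g$ homotopic to $f$ and a submanifold $\Sigma\supset g(T)$ with essential boundary, such that $\pi_1(\Sigma)$ has a fiber class. As its boundary is essential, $\Sigma$ is irreducible.

If $\partial\Sigma\ne\emptyset$, then $\Sigma$ is Seifert fibered by lemma \ref{lem:bounded}. If $\Sigma=M$, cut it along the vertical torus given by lemma \ref{lem:closed}. Each of the one or two pieces is irreducible and $\pi_1$-injective, and contains a vertical loop. By lemma \ref{lem:bounded} it has a Seifert fibration with vertical fibers. The torus has only one vertical slope, so after an isotopy the fibrations on its two sides agree. Hence $M$ is Seifert fibered.
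\end{proof}

\end{document}
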